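\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\fix}{fix}
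\DeclareMathOperator{\Sym}{Sym}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rat}{\mathbf Q}
\newcommand{\sG}{\mathscr G}
\newcommand{\tup}[1]{\langle#1\rangle}

\title[Collapsing and preserving cardinals without choice]{Collapsing and preserving cardinals\\ without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Without the Axiom of Choice, a forcing may collapse cardinals which are not well-orderable. We prove in $\ZF$ that random forcing preserves the cardinality of every set. In contrast, a single Cohen real collapses a cardinal over Solovay's model, over $L(\RR)$ under determinacy, and over a model of $\ZF+\DC$ obtained without large cardinals. The preservation theorem comes from a dichotomy: a well-ordered family of partial injections can be replaced by one injection, unless an invariant measure or a chain condition prevents it. We use the dichotomy to show that the Foreman Maximality Principle fails in Gitik's model, even when arbitrary cardinals are counted. We also show that ``every sequential forcing is distributive'' is consistent with the failure of choice, relative to $\ZF$ alone. This answers three questions of Karagila and Schilhan.
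\end{abstract}
\maketitle

\section{Introduction}
Cohen's proof that the Continuum Hypothesis can fail has two parts. One adds many real numbers, and one checks that no two cardinals were made equal along the way. With the Axiom of Choice the second part follows from the countable chain condition, and the argument makes no distinction between Cohen reals and random reals.

In Zermelo--Fraenkel set theory ($\ZF$) this basic step is much less clear. Karagila and Schweber \cite{KSw}, and Ikegami and Schlicht \cite{IS}, found chain conditions which guarantee that the \emph{well-orderable} cardinals are preserved. But a forcing can also add a bijection between two sets which cannot be well-ordered, and these theorems do not apply to such sets. Even if a countable forcing adds an injection from $A$ into $B$, the usual argument only tells us that $|A|\leq|B\times\omega|$ in the ground model. Miller \cite{Miller} asked whether the finite partial functions from a set into $2$ can collapse cardinals in this sense. Karagila and Schilhan \cite{KS} asked what becomes of the Foreman Maximality Principle, ``every nontrivial forcing adds a real or collapses a cardinal'' \cite{FMS}, when all cardinals are counted.

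We give a general method for proving that a forcing preserves all cardinals. Its core is Theorem~\ref{thm:dichotomy}. Suppose that $A$ is covered by the domains of a well-ordered family of partial injections into $B$, but $|A|\nleq|B|$. Then a certain complete Boolean algebra, in an inner model of choice, sees that $A$ is larger than $B$. It does so either by a chain condition or by an invariant measure. The second possibility separates the two classical ways of adding a real.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item $\ZF$ proves that if random forcing adds an injection from $A$ into $B$, for ground model sets $A$ and $B$, then $|A|\leq|B|$ in the ground model.
\item It is consistent with $\ZF+\DC$, relative to $\ZF$, that there is a set $A$ such that $|A|<|A\times2|$, while one Cohen real adds a bijection between $A$ and $A\times 2$. This also holds in Solovay's model, and in $L(\RR)$ under $\AD$.
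\end{enumerate}
\end{theorem*}

We then turn to the questions in \cite[\S6]{KS}. Two of them ask whether the Foreman Maximality Principle, for well-orderable cardinals or for all cardinals, holds in Gitik's model in which all uncountable cardinals are singular. Both answers are negative: we find in that model a nontrivial forcing which adds no reals and preserves every cardinal. The main problem left open in \cite{KS} is whether large cardinals are needed for sequential and distributive forcings to coincide in the absence of choice. We show that they are not, and that any prescribed amount of Dependent Choice can be kept. We do not settle whether the general form of Foreman's principle can hold without large cardinals, but we prove that it cannot do so in a symmetric extension of a model of $\ZFC$.

The ideas behind the proofs come largely from ergodic theory. The comparison arguments follow the dimension theory of Murray and von Neumann and Tarski's cardinal algebras \cite{Tarski:CA}. For countable Borel equivalence relations, the role of invariant measures as the only obstruction to equidecomposition goes back to Nadkarni \cite{Nadkarni}, see also \cite{BK,Chen}. Our use of the Cohen real is an explicit form of generic compressibility \cite[\S13]{KM}. The set $A$ combines Adams' use of unique ergodicity \cite{Adams} with Thomas' use of Popa's superrigidity theorem for product groups \cite{Thomas}.

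\subsection{In this paper}
Section~\ref{sec:prelim} fixes the terminology and states two theorems from ergodic theory. The dichotomy is proved in Section~\ref{sec:dichotomy}, and Section~\ref{sec:main} contains the results on random and Cohen forcing. Section~\ref{sec:foreman} deals with the Foreman Maximality Principle. Section~\ref{sec:seq}, which can be read on its own, deals with sequential forcings. Some open problems are listed in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}
Our base theory is $\ZF$. We write $|A|\leq|B|$ if $A$ injects into $B$, and $q\leq p$ if the condition $q$ is stronger than $p$. Standard facts about forcing and symmetric extensions can be found in \cite{Jech}.

\begin{definition}
A forcing \textit{collapses a cardinal} if some condition forces $|\check A|=|\check B|$ for sets such that $|A|\neq|B|$. It \textit{preserves all cardinals} if $|A|\leq|B|$ whenever some condition forces $|\check A|\leq|\check B|$.
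\end{definition}

By the Cantor--Bernstein theorem, a forcing which preserves all cardinals does not collapse any cardinal, well-orderable or not.

\subsection{Ordinal definability}
For an arbitrary set $p$, let $\OD_p$ be the class of sets definable from ordinals and the single parameter $p$. This class has a well-ordering, defined uniformly from $p$, and ``least'' will refer to it. The sets which are hereditarily in $\OD_p$ form a transitive model of $\ZFC$, denoted by $\HOD_p$. It need not contain $p$. If $p\in\OD_q$, then $\HOD_p\subseteq\HOD_q$.

Given $X\in\OD_p$, consider the Boolean algebra of $\OD_p$ subsets of $X$. Its canonical enumeration carries it to a Boolean algebra on an ordinal, which lies in $\HOD_p$ and is complete there. This is the \textit{Vop\v enka algebra} of $X$. Its subsets in $\HOD_p$ correspond exactly to the $\OD_p$ families of $\OD_p$ subsets of $X$, and suprema correspond to unions. We will identify the two algebras.

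\subsection{Two theorems from ergodic theory}
Both are theorems of $\ZFC$, and we will only apply them in models of $\ZFC$.

\begin{theorem*}[Kawada, see {\cite[\S395]{Fremlin}}]
Let $\BB$ be a complete Boolean algebra, and let $\sG$ be a group of automorphisms of $\BB$ whose only common fixed points are $0$ and $1$. Suppose that whenever $\tup{b_i\mid i\in I}$ is a partition of unity, $\pi_i\in\sG$, and the $\pi_ib_i$ are pairwise disjoint, their supremum is $1$. Then $\BB$ carries a strictly positive, countably additive, $\sG$-invariant probability measure.
\end{theorem*}

Let $\FF_2$ be the free group on two generators. The following is a special case of \cite[Corollary~1.2]{Popa}.

\begin{theorem*}[Popa]
Let $\Gamma=\FF_2\times S$, where $S$ is a countably infinite group, act by shifts on $2^\Gamma$ with the coin-tossing measure. If $\Lambda$ is a countable group and $c\colon\Gamma\times2^\Gamma\to\Lambda$ is a measurable cocycle, then there are a homomorphism $\rho\colon\Gamma\to\Lambda$ and a measurable $b\colon2^\Gamma\to\Lambda$ such that $c(\gamma,z)=b(\gamma z)^{-1}\rho(\gamma)b(z)$ almost everywhere.
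\end{theorem*}

\section{A dichotomy for injections}\label{sec:dichotomy}
Throughout this section $A$ and $B$ are disjoint sets, and $\tup{f_i\mid i<\lambda}$ is a sequence of partial injections from $A$ to $B$ whose domains cover $A$. We fix any set $p$ from which $A$, $B$ and this sequence are ordinal definable.

Joining $a$ to $f_i(a)$, for all $a$ and $i$, makes $A\cup B$ into a graph. A \textit{word} is a finite composition of the maps $f_i$ and $f_i^{-1}$. Words are partial injections, they are canonically well-ordered, and any two points in the same connected component are related by a word.

When a component $C$ is fixed, we write $A_C=A\cap C$, $B_C=B\cap C$ and $H_C=\HOD_{\tup{p,C}}$, and \textit{definable} will mean ``in $\OD_{\tup{p,C}}$''. The points of $C$ need not be definable. However, if $a\in C$, then $C$ and all of its points are in $\OD_{\tup{p,a}}$.

\begin{definition}
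Let $Y\subseteq C$ be definable.
\begin{enumerate}
\item $Y$ \textit{splits into $\nu$ pieces} if there is a definable sequence of length $\nu$ of pairwise disjoint non-empty subsets of $Y$.
\item An \textit{invariant measure} on $Y$ is a finitely additive function $d$ from the definable subsets of $Y$ to $[0,\infty)$ with two properties. First, $d(X)=d(X')$ if there is a definable bijection between $X$ and $X'$. Second, $d$ is \textit{continuous}: $d(\bigcup\mathcal X)=\sup_{X\in\mathcal X}d(X)$ for every definable, upwards directed family $\mathcal X$ of definable subsets of $Y$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:dichotomy}
If $|A|\nleq|B|$, then there is a component $C$ for which one of the following holds.
\begin{enumerate}
\item[(M)] There are a definable $A'\subseteq A_C$ and an invariant measure $d$ on $A'\cup B_C$ such that $d(B_C)<d(A')$.
\item[(C)] For some $\nu$ which is a regular uncountable cardinal in $H_C$, the set $A_C$ splits into $\nu$ pieces and $B_C$ does not.
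\end{enumerate}
\end{theorem}

We need two lemmas about a fixed component $C$. In them $X$ and $Y$ are definable subsets of $C\times\Ord$. Using the pairing function, we regard subsets of $C$, and products of such sets with ordinals, as sets of this form. We write $X\preceq Y$ if there is a definable injection from $X$ into $Y$, and $X\approx Y$ if there is a definable bijection. The proof of the Cantor--Bernstein theorem shows that $X\preceq Y\preceq X$ implies $X\approx Y$.

\begin{lemma}\label{lem:compare}
Either $X\preceq Y$ or $Y\preceq X$. In particular, if both are non-empty, then $X'\preceq Y$ for some non-empty definable $X'\subseteq X$.
\end{lemma}
\begin{proof}
Fix $\eta$ such that $X,Y\subseteq C\times\eta$. Enumerate definably, as $\tup{e_\xi\mid\xi<\theta}$, the partial injections $\tup{c,\alpha}\mapsto\tup{w(c),\beta}$, one for each word $w$ and each $\alpha,\beta<\eta$. We construct a partial injection $g$ from $X$ to $Y$ by recursion. At stage $\xi$ we add every pair $\tup{u,e_\xi(u)}\in X\times Y$ such that $u$ is not yet in the domain and $e_\xi(u)$ is not yet in the range. Suppose that $u\in X\setminus\dom g$ and $v\in Y\setminus\rng g$. Then $e_\xi(u)=v$ for some $\xi$, and this pair would have been added at stage $\xi$. So $g$ is total or onto.
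\end{proof}

\begin{lemma}\label{lem:absorb}
Suppose that $Y\neq\varnothing$ and $Y\times\nu\preceq X$, where $\nu$ is an infinite cardinal of $H_C$. Then $X\approx Y\times\nu'$ for some cardinal $\nu'\geq\nu$ of $H_C$. In particular, $X\times\nu\approx X$.
\end{lemma}
\begin{proof}
Start with the given $\nu$ disjoint copies of $Y$ in $X$. For as long as possible, add the least definable injection of $Y$ into the unused part of $X$. This gives a definable sequence of some length $\theta\geq\nu$. By Lemma~\ref{lem:compare}, what remains of $X$ injects definably into $Y$. So $Y\times\theta\preceq X\preceq Y\times(\theta+1)$, and we let $\nu'$ be the cardinality of $\theta$ in $H_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $A_C\preceq B_C$ for every component $C$, then the union of the least witnesses is an injection from $A$ into $B$. So we can fix $C$ such that $A_C\npreceq B_C$. Then $A_C$ is non-empty, hence so is $B_C$, and $B_C\preceq A_C$ by Lemma~\ref{lem:compare}.

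\smallskip\noindent\textit{Case 1: every definable injection from $B_C$ to itself is onto.} Let $\sG$ be the group of definable permutations of $B_C$. Any definable bijection between two subsets of $B_C$ extends to a member of $\sG$. Indeed, by comparing the complements of the two sets we can extend it, or its inverse, to a definable injection of $B_C$ into itself, and this is onto.

The action of $\sG$ on the Vop\v enka algebra of $B_C$ satisfies the assumptions of Kawada's theorem in $H_C$. If $X$ and $B_C\setminus X$ are definable and non-empty, then by Lemma~\ref{lem:compare} some member of $\sG$ moves a non-empty part of $X$ into $B_C\setminus X$, so $X$ is not fixed. If the cells of a definable partition of $B_C$ are moved to disjoint sets by a definable family of members of $\sG$, then their restrictions combine to a definable injection, which must be onto.

We obtain a strictly positive $\sG$-invariant probability measure $d$, countably additive in $H_C$. The algebra is then c.c.c.\ in $H_C$, so $d$ is continuous. Thus $d$ is an invariant measure on $B_C$.

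Let $g\colon B_C\to A_C$ be a definable injection. It is not onto, so there is a non-empty definable $L\subseteq A_C\setminus\rng g$ with a definable injection $h\colon L\to B_C$. Let $A'=\rng g\cup L$, and extend $d$ to $A'\cup B_C$ by
\[d(X)=d(X\cap B_C)+d(g^{-1}[X])+d(h[X\cap L]).\]
The extension is continuous. It is also invariant, since a definable bijection between subsets of $A'\cup B_C$ is the union of nine maps, each of which is carried by $g^{-1}$ and $h$ to a definable bijection between subsets of $B_C$. As $d(A')=1+d(h[L])>1$, we have (M).

\smallskip\noindent\textit{Case 2: some definable injection $h\colon B_C\to B_C$ is not onto.} The images of $B_C\setminus\rng h$ under the iterates of $h$ are pairwise disjoint. So $B_C$ splits into $\omega$ pieces, and $B_C\times\omega\approx B_C$ by Lemma~\ref{lem:absorb}.

\begin{claim}
If $\theta$ is an infinite cardinal of $H_C$ and $B_C$ splits into $\theta$ pieces, then $B_C\times\theta\approx B_C$.
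\end{claim}
\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\square$ (Claim)}
For a non-empty definable $X\subseteq B_C$, let $\kappa(X)$ be the least cardinal $\kappa$ of $H_C$ such that $X\times\kappa\npreceq X\times\omega$. It exists by Hartogs' theorem. Fix $X$ for which $\kappa(X)$ is minimal.

Let $X'\subseteq X$ be non-empty and definable. By Lemma~\ref{lem:absorb}, $X\times\omega\approx X'\times\nu'$ for an infinite cardinal $\nu'$ of $H_C$. Then $X\times\nu'\preceq X'\times\nu'\times\nu'\approx X\times\omega$, so $\nu'<\kappa(X)\leq\kappa(X')$. Therefore $X\preceq X'\times\nu'\preceq X'\times\omega$. By Lemma~\ref{lem:compare} it follows that $X\preceq Z\times\omega$ for every non-empty definable $Z\subseteq B_C$.

Apply this to each of the $\theta$ pieces, always taking the least injection. We get $X\times\theta\preceq B_C\times\omega\approx B_C$, and Lemma~\ref{lem:absorb} completes the proof.
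\end{proof}

Let $\nu$ be the least cardinal of $H_C$ such that $B_C$ does not split into $\nu$ pieces. In $H_C$ this is the saturation of an infinite complete Boolean algebra, so it is regular and uncountable by the Erd\H os--Tarski theorem \cite[Theorem~7.15]{Jech}. Partition $A_C$ according to the least $i$ such that $a\in\dom f_i$, and let $\theta$ be the number of non-empty cells, as computed in $H_C$. Then $A_C\preceq B_C\times\theta$. If $\theta<\nu$, the claim applied to $\max\{\theta,\omega\}$ gives $A_C\preceq B_C$. So $\theta\geq\nu$, and we have (C).
\end{proof}

\section{Main results}\label{sec:main}
\subsection{Random forcing preserves all cardinals}
A random name for an injection gives a fractional matching. We first show that a labelled fractional matching can always be replaced by an injection. Infinite sums are understood as suprema of finite sums.

\begin{theorem}\label{thm:fractional}
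Let $w\colon A\times B\to[0,1]$ satisfy $\sum_bw(a,b)=1$ for all $a\in A$, and $\sum_aw(a,b)\leq1$ for all $b\in B$. Call $\tup{a,b}$ an edge if $w(a,b)>0$. Suppose that the edges are labelled by elements of a linear order, so that distinct edges with a common vertex have distinct labels. Then $|A|\leq|B|$.
\end{theorem}
\begin{proof}
We may assume that $A$ and $B$ are disjoint. Order the edges at each vertex by decreasing weight, breaking ties by the labels. The order type is at most $\omega$. For $i,j<\omega$, the edges which are $i$th at their end in $A$ and $j$th at their end in $B$ form a partial injection. So the edges are partitioned into partial injections $\tup{f_k\mid k<\omega}$. Let $p$ be the tuple of $A$, $B$, $w$ and this sequence. We rule out both alternatives of Theorem~\ref{thm:dichotomy}.

Suppose that $\tup{A_\xi\mid\xi<\nu}$ are pieces of $A_C$ as in (C). As $\nu$ is regular and uncountable in $H_C$, there is some $k$ such that $\dom f_k$ meets $\nu$ many of them. Their images under $f_k$ split $B_C$ into $\nu$ pieces, a contradiction.

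Suppose that $A'$ and $d$ are as in (M), and let $\varepsilon\in(0,1)$ be rational. Let $w_k(a)=w(a,f_k(a))$, or $0$ if $a\notin\dom f_k$. Assign to each $a\in A'$ the first finitely supported sequence $r$ of non-negative rationals, in a canonical enumeration, such that $r_k\leq w_k(a)$ for all $k$ and $\sum_kr_k>1-\varepsilon$. Let $A_r$ be the set of points which are assigned $r$. By continuity there is a finite set $R$ such that $\sum_{r\in R}d(A_r)>d(A')-\varepsilon$. The simple function
\[\sum_{r\in R}\sum_k r_k\cdot\mathbf 1_{f_k[A_r]}\]
has at each $b\in B_C$ a value of at most $\sum_aw(a,b)\leq1$. If $r_k>0$, then $A_r\subseteq\dom f_k$, so $d(f_k[A_r])=d(A_r)$. Integrating over $B_C$ gives $(1-\varepsilon)(d(A')-\varepsilon)\leq d(B_C)$. As $\varepsilon$ was arbitrary, $d(A')\leq d(B_C)$, which is again a contradiction.
\end{proof}

This extends the cancellation law of Lindenbaum and Tarski \cite{Tarski:cancel}, that $|A\times n|\leq|B\times n|$ implies $|A|\leq|B|$ for $0<n<\omega$. Given an injection $g\colon A\times n\to B\times n$, label $\tup{a,b}$ by $\{\tup{i,j}\mid g(a,i)=\tup{b,j}\}$, and let its weight be the size of this set divided by $n$.

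By a \textit{measure algebra} we mean a complete Boolean algebra with a strictly positive, finitely additive probability measure $\mu$, such that $\mu(\sup D)=\sup_{b\in D}\mu(b)$ for every upwards directed $D$. \textit{Random forcing} is given by the metric completion of the clopen algebra of $2^\omega$, under the distance $\mu(a\mathbin\triangle b)$ for the coin-tossing measure $\mu$. Under $\DC$ this is the algebra of Borel sets modulo null sets.

No choice is needed to see that this is a linearly orderable measure algebra. Each element is determined by its distances to the countably many clopen sets, so the algebra injects into $\RR$. If $D$ is directed, let $c_n$ be the first clopen set within $2^{-n}$ of all sufficiently large members of $D$. The limit of the $c_n$ is the supremum of $D$, and it has the required measure.

\begin{theorem}\label{thm:random}
Every linearly orderable measure algebra preserves all cardinals. In particular, random forcing does.
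\end{theorem}
\begin{proof}
Suppose that $q$ forces that $\dot f\colon\check A\to\check B$ is injective. Let $e(a,b)$ be the meet of $q$ with the Boolean value of $\dot f(\check a)=\check b$. For fixed $a$ these elements are pairwise disjoint with supremum $q$, and for fixed $b$ they are pairwise disjoint. Apply Theorem~\ref{thm:fractional} with $w(a,b)=\mu(e(a,b))/\mu(q)$, using $e(a,b)$ as the label.
\end{proof}

Thus $\ZF$ refutes ``every nontrivial forcing collapses a cardinal'', even when all cardinals are counted.

\subsection{Cohen forcing can collapse a cardinal}
For $x,y\in2^\omega$ write $x\mathrel{E_0}y$ if they differ in finitely many places, and let $m$ be the coin-tossing measure on $2^\omega$. There is no measurable way to inject two copies of each $E_0$-class into that class, but a Cohen real does this for the ground model classes. To turn this into a statement about cardinals, we attach to every real a set which remembers exactly its $E_0$-class.

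Fix distinct primes $\ell_{n,i}$ for $n<\omega$ and $i<2$. For $x\in2^\omega$, let $S_x$ be the subgroup of the additive rationals, $\Rat$, generated by $\{1/\ell_{n,x(n)}\mid n<\omega\}$. Let $\Gamma_x=\FF_2\times S_x$, which is a torsion-free group.

\begin{lemma}\label{lem:groups}
If $x\mathrel{E_0}y$, there is a canonical isomorphism from $\Gamma_x$ to $\Gamma_y$. Conversely, if $\Gamma_x$ embeds into $\Gamma_y$, then $x\mathrel{E_0}y$.
\end{lemma}
\begin{proof}
If $x\mathrel{E_0}y$, multiplication by $\prod_n\ell_{n,x(n)}/\ell_{n,y(n)}$ maps $S_x$ onto $S_y$. For the converse, note that every homomorphism from $S_x$ to $\Rat$ is multiplication by a rational. So $S_x$ has no infinite cyclic quotient, and it has a non-zero homomorphism into $S_y$ only if $x\mathrel{E_0}y$. Abelian subgroups of $\FF_2$ are trivial or infinite cyclic, so an embedding of $\Gamma_x$ into $\Gamma_y$ must map $S_x$ into $S_y$.
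\end{proof}

Let $\Gamma_x$ act by shifts on $2^{\Gamma_x}$, with the coin-tossing measure $\mu_x$. Let $X_x$ be the set of all $z\in2^{\Gamma_x}$ such that for every $\gamma\neq1$ and every clopen set $O$, the set $\{n<\omega\mid\gamma^nz\in O\}$ has asymptotic density $\mu_x(O)$. Every $\gamma\neq1$ has infinite order and so acts ergodically. Hence $X_x$ has measure $1$ by Birkhoff's ergodic theorem. It is $\Gamma_x$-invariant, and the action on it is free. By dominated convergence we also have:
\begin{itemize}
\item[$(\dagger)$] if a Borel probability measure on $X_x$ is invariant under some $\gamma\neq1$, then it is $\mu_x$.
\end{itemize}

Let $X=\{\tup{x,z}\mid x\in2^\omega,z\in X_x\}$. Extending each $z$ by zeros, we view $X$ as a Borel subset of $2^\omega\times2^{\FF_2\times\Rat}$. It carries the probability measure $\mu=\int\delta_x\times\mu_x\,dm(x)$. Let $E$ be the countable Borel equivalence relation on $X$ whose classes are the sets $\{x\}\times\Gamma_xz$, and let
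\[A=X/E.\]

\begin{theorem}\label{thm:cohen}
Let $N$ be one of the following:
\begin{enumerate}
\item $L(\RR)$ of an extension of a model of $\ZFC$ by the measure algebra of $2^{\omega_1}$;
\item $L(\RR)$ of an extension of a model of $\ZFC$ by the Levy collapse of an inaccessible cardinal to $\omega_1$;
\item a model of $\ZF+\AD+V=L(\RR)$.
\end{enumerate}
Let $A$ be computed in $N$. Then $N$ satisfies $\ZF+\DC+|A|<|A\times2|$, but if $c$ is a Cohen real over $N$, then $N[c]$ satisfies $|A|=|A\times2|$.
\end{theorem}

The main work is to rule out measurable injections. Call a Borel probability measure $\tau$ on $X\times X$ \textit{admissible} if both of its marginals are absolutely continuous with respect to $\mu$.

\begin{proposition}[$\ZFC$]\label{prop:rigid}
There are no Borel maps $\varphi_0,\varphi_1\colon X\to X$ such that for every admissible $\tau$, for $\tau$-almost all $\tup{u,v}$, and for all $i,j<2$,
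\[\varphi_i(u)\mathrel E\varphi_j(v)\iff u\mathrel Ev\text{ and }i=j.\tag{$*$}\]
\end{proposition}
\begin{proof}
Suppose that there are such maps. For $\gamma\in\FF_2\times\Rat$ the set $\{x\mid\gamma\in\Gamma_x\}$ is clopen. When it is non-empty, the distribution of $\tup{\tup{x,z},\tup{x,\gamma z}}$, for a $\mu$-random $\tup{x,z}$ with $x$ in this set, is admissible. So is $\int(\delta_x\times\mu_x)^2\,dm(x)$, which concentrates on inequivalent pairs. Applying $(*)$ to these measures, we see that for almost all $x$ and for both $i<2$:
\begin{enumerate}
\item[(a)] $\varphi_i(x,\gamma z)\mathrel E\varphi_i(x,z)$ for all $\gamma\in\Gamma_x$ and almost all $z$;
\item[(b)] $\varphi_i(x,z)$ and $\varphi_i(x,z')$ are inequivalent for almost all $\tup{z,z'}$.
\end{enumerate}

Fix such $x$ and $i$. By (a) and ergodicity, the first coordinate of $\varphi_i(x,z)$ has an almost everywhere constant value $y=\psi_i(x)$. Each digit of $\psi_i(x)$ is the $\mu_x$-integral of a Borel function, so $\psi_i$ is Borel. Let $f(z)\in X_y$ be the second coordinate.

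As the action on $X_y$ is free, the equation $f(\gamma z)=c(\gamma,z)f(z)$ defines a cocycle into $\Gamma_y$. Let $\rho$ and $b$ be given by Popa's theorem, and let $f'(z)=b(z)f(z)$. Then $f'(\gamma z)=\rho(\gamma)f'(z)$ almost everywhere. If some $\gamma\neq1$ were in the kernel of $\rho$, then $f'$ would be constant almost everywhere, contrary to (b). So $\rho$ is an embedding, and
\[\psi_i(x)\mathrel{E_0}x\]
by Lemma~\ref{lem:groups}. Moreover, the image of $\mu_x$ under $f'$ is invariant under the range of $\rho$, so it is $\mu_y$ by $(\dagger)$. Since $b$ takes only countably many values, the image of $\mu_x$ under $f$ is absolutely continuous with respect to $\mu_y$.

For $i<2$ and a finitely supported $h\in2^\omega$, let $Y_{i,h}=\{x\mid\psi_i(x)=h+x\}$, with addition modulo $2$. The measures of the sets $h+Y_{i,h}$ add up to $2$. So there are distinct pairs $\tup{i,h}$ and $\tup{j,h'}$ such that
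\[Z=(h+Y_{i,h})\cap(h'+Y_{j,h'})\]
has positive measure. Let $\mu_0$ and $\mu_1$ be the restrictions of $\mu$ to the parts of $X$ lying over $h+Z$ and $h'+Z$. Let $\sigma_0$ be the image of $\mu_0$ under $\varphi_i$, and let $\sigma_1$ be the image of $\mu_1$ under $\varphi_j$.

Both $\sigma_0$ and $\sigma_1$ project to $m\restriction Z$, and by the previous paragraphs they are absolutely continuous with respect to $\mu$. Let $D_0$ and $D_1$ be the sets where their densities are positive. For almost all $y\in Z$, the sections of $D_0$ and $D_1$ over $y$ have positive $\mu_y$-measure, so by ergodicity some translate of the first meets the second in a set of positive measure. As $\FF_2\times\Rat$ is countable, there is a single $\gamma$ such that
\[K=\{\tup{y,z}\in D_0\mid\gamma\in\Gamma_y\text{ and }\tup{y,\gamma z}\in D_1\}\]
has positive measure.

Choose $\tup{y,z}$ according to the normalised restriction of $\mu$ to $K$. Then, using the disintegrations of $\mu_0$ and $\mu_1$, choose $u$ from $\mu_0$ conditioned on $\varphi_i(u)=\tup{y,z}$, and independently choose $v$ from $\mu_1$ conditioned on $\varphi_j(v)=\tup{y,\gamma z}$. The distributions of $\tup{y,z}$ and $\tup{y,\gamma z}$ are absolutely continuous with respect to $\sigma_0$ and $\sigma_1$. So the distribution of $\tup{u,v}$ is well defined and admissible. Almost surely $\varphi_i(u)\mathrel E\varphi_j(v)$, while $u$ lies over $h+y$ and $v$ lies over $h'+y$. By $(*)$ we get $i=j$ and $h=h'$, a contradiction.
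\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohen}]
We begin with the collapse. Let $k_0=0$ and $k_{n+1}=k_n+n+2$. By genericity, for each $x\in2^\omega\cap N$ there is a least $n$ such that $x$ agrees with $c$ on $[k_n,k_{n+1})$. For $i<2$, let $x^i$ be obtained from $x$ by replacing its first $k_{n+1}$ digits with
\[\tup{i}^\frown\tup{\underbrace{1,\dots,1}_{n},0}^\frown(x\restriction k_n).\]
Then $x^i\in N$ and $x^i\mathrel{E_0}x$. From $x^i$ we can read off $i$, $n$ and $x\restriction k_n$, and $c$ supplies the missing block of $x$. So $\tup{x,i}\mapsto x^i$ is injective. The canonical isomorphism from $\Gamma_x$ to $\Gamma_{x^i}$ induces a bijection between the parts of $A$ lying over $x$ and over $x^i$. Together these bijections inject $A\times2$ into $A$ in $N[c]$, so the two sets are equipotent there.

In all three cases $N$ satisfies $\DC$; for (3) this is \cite{Kechris}. So forcing over $N$ with countable sequences of reals gives a model of $\ZFC$ with the same reals. Proposition~\ref{prop:rigid} only mentions objects coded by reals, so it holds in $N$.

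Suppose that $F\colon A\times2\to A$ is an injection in $N$. We will find Borel maps $\varphi_0,\varphi_1$ such that, for
\[\Omega=\{u\in X\mid\varphi_i(u)\in F([u]_E,i)\text{ for both }i<2\},\]
the set $\Omega\times\Omega$ meets every Borel set which has positive measure for some admissible $\tau$. This contradicts Proposition~\ref{prop:rigid}, since $(*)$ is a Borel condition which holds on $\Omega\times\Omega$.

In cases (2) and (3), every relation on $X$ with non-empty sections can be uniformised almost everywhere by a Borel function.\footnote{For (2) this is part of \cite[Theorem~1]{Solovay}. For (3), a counterexample could be taken to be $\mathbf\Delta^2_1$ by Solovay's basis theorem. It would then have a uniformisation by \cite{MS}, and under $\AD$ every function on the reals is measurable.} So we can make $\Omega$ conull, which is enough.

In case (1), let $N$ be $L(\RR)$ of $V[G]$. The function $F$ is definable in $V[G]$ from ordinals and a real. By adding countably many coordinates of $G$ to the ground model, we may assume that this real is in $V$. Let $u\in X$ be $\mu$-random over $V$. By Maharam's theorem, $V[G]=V[u][G']$, where $G'$ is again generic for the measure algebra of $2^{\omega_1}$, which is homogeneous.

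The class $F([u]_E,i)$ is a countable set of reals, definable from parameters in $V[u]$. By homogeneity and the countable chain condition, it is forced to be contained in $V[u][G'\restriction a]$ for some countable $a\subseteq\omega_1$. Permuting the coordinates, the same is true for some $a'$ disjoint from $a$. A real which lies in both extensions lies in $V[u]$, by Fubini's theorem. So $F([u]_E,i)\subseteq V[u]$, and by homogeneity this set is definable in $V[u]$, uniformly in $u$.

Every Borel set of positive measure coded in $V$ contains such a $u$. So in $V$ there is a name, in the measure algebra of $\mu$, for an element of this set, and the name is given by a Borel function $\varphi_i$. Then $\Omega$ contains every $u$ which is $\mu$-random over $V$. Finally, let $\tau$ be admissible and let $K$ be a Borel set with $\tau(K)>0$. Both are coded in $V[G\restriction\alpha]$ for some countable $\alpha$, and $K$ contains a point $\tup{u,v}$ which is $\tau$-random over that model. By admissibility $u$ and $v$ are $\mu$-random over $V$, so $\tup{u,v}\in\Omega\times\Omega$.
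\end{proof}

\begin{corollary}
If $\ZF$ is consistent, then $\ZF+\DC$ does not prove that countable forcings do not collapse cardinals.\qed
\end{corollary}

A Cohen name gives a countable family of partial injections, and we saw that (C) is impossible for such families. So the alternative (M) cannot be omitted from Theorem~\ref{thm:dichotomy}.

\section{The Foreman Maximality Principle}\label{sec:foreman}
In Gitik's model every nontrivial forcing adds a countable sequence of ground model elements \cite[\S3]{KS}, so a counterexample to Foreman's principle cannot be distributive. Ours is a diagonal Prikry forcing (see \cite{Gitik:handbook} for the version in $\ZFC$). Gitik's model has no measurable cardinals, but it retains a weaker structure which is sufficient.

\begin{definition}\label{def:asymptotic}
Let $\tup{\nu_n\mid n<\omega}$ be a strictly increasing sequence of ordinals. Let $U_n$ be a family of non-empty subsets of $\nu_n$, containing $\nu_n$ and closed under finite intersections. We say that $\vec U=\tup{U_n\mid n<\omega}$ is an \textit{asymptotic sequence of measures} if there is a set $x$ such that $\vec U\in\HOD_x$ and the following holds whenever $x\in\OD_y$. For all but finitely many $n$, $\HOD_y$ satisfies that $\nu_n$ is an uncountable cardinal and $U_n$ generates a $\nu_n$-complete non-principal ultrafilter on $\nu_n$.
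\end{definition}

Fix such $\vec U$ and $x$. A \textit{stem} is an element of $\prod_{n<k}\nu_n$ for some $k<\omega$. A stem $s$ is \textit{long} for $\HOD_y$ if the last statement of Definition~\ref{def:asymptotic} holds for all $n\geq|s|$. The conditions of $\PP_{\vec U}$ are the pairs $\tup{s,\vec X}$, where $s$ is a stem and $\vec X\in\prod_{n<\omega}U_n$. We let $\tup{t,\vec Y}\leq\tup{s,\vec X}$ if $s\subseteq t$, $t(n)\in X_n$ for $|s|\leq n<|t|$, and $Y_n\subseteq X_n$ for $n\geq|t|$.

Conditions with the same stem are compatible, and the union of the stems in a generic filter is a new sequence. We say that a stem \textit{fits} a condition if it is the stem of one of its extensions. We write $\vec X\cap\vec Y$ for the pointwise intersection.

\begin{lemma}\label{lem:homogeneous}
Let $H=\HOD_y$, where $x\in\OD_y$, and let $s$ be long for $H$. If $\theta<\nu_{|s|}$ and $\tup{D_\xi\mid\xi<\theta}\in H$ is a sequence of sets of stems, then there is $\vec Y\in H\cap\prod_nU_n$ such that for $t$ fitting $\tup{s,\vec Y}$, whether $t\in D_\xi$ depends only on $\xi$ and $|t|$.
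\end{lemma}
\begin{proof}
Work in $H$, and fix $\xi$ and a length $l>|s|$. There are fewer than $\nu_{l-1}$ stems of length $l-1$. So there is one set in $U_{l-1}$ on which the last coordinate of a stem of length $l$ has no effect on membership in $D_\xi$. Repeat this for the coordinates $l-2,\dots,|s|$. For each $n\geq|s|$ we have chosen fewer than $\nu_n$ sets in $U_n$, as $\xi$ and $l$ vary. Let $Y_n\in U_n$ be contained in all of them.
\end{proof}

\begin{theorem}\label{thm:prikry}
If $\vec U$ is an asymptotic sequence of measures, then $\PP_{\vec U}$ adds no reals and preserves all cardinals.
\end{theorem}
\begin{proof}
Suppose that $q\forces\dot r\colon\omega\to2$. Let $D_{k,i}$ be the set of stems of extensions of $q$ which force $\dot r(k)=i$. Then $D_{k,0}\cap D_{k,1}=\varnothing$. Take $\tup{s,\vec X}\leq q$ with $s$ long for $\HOD_{\tup{x,q,\dot r}}$, and let $\vec Y$ be given by Lemma~\ref{lem:homogeneous} for these sets. If two extensions of $\tup{s,\vec X\cap\vec Y}$ decided $\dot r(k)$ differently, we could extend them to have stems of equal length, contrary to the choice of $\vec Y$. So this condition decides all of $\dot r$.

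Next, suppose that $A$ and $B$ are disjoint and that $q$ forces that $\dot f\colon\check A\to\check B$ is injective. For a stem $t$, let $f_t(a)=b$ if some extension of $q$ with stem $t$ forces $\dot f(\check a)=\check b$. Each $f_t$ is a partial injection, their domains cover $A$, and the stems are canonically well-ordered. Let $p=\tup{x,A,B,q,\dot f}$. We rule out both alternatives of Theorem~\ref{thm:dichotomy}.

Suppose that $\tup{A_\xi\mid\xi<\nu}$ are pieces of $A_C$ as in (C). Let $D_\xi$ be the set of stems $t$ such that $\dom f_t$ meets $A_\xi$. This is a sequence of non-empty sets which lies in $H_C$. Since $B_C$ does not split into $\nu$ pieces, each stem belongs to fewer than $\nu$ of them, as counted in $H_C$.

In $H_C$ the number of stems is the singular cardinal $\lambda=\sup_n\nu_n$. As $\nu$ is regular there, it follows that $\nu<\lambda$. Take $\tup{s,\vec X}\leq q$ such that $s$ is long for $H_C$ and $\nu<\nu_{|s|}$, and let $\vec Y\in H_C$ be given by Lemma~\ref{lem:homogeneous}. For each $\xi$, some extension of $\tup{s,\vec X\cap\vec Y}$ decides $\dot f$ at a point of $A_\xi$. So there is a least $l(\xi)\geq|s|$ such that $D_\xi$ contains all the stems of length $l(\xi)$ which fit $\tup{s,\vec Y}$. The function $l$ is in $H_C$, so it is constant on a set of size $\nu$. Then a single stem belongs to $\nu$ many $D_\xi$, a contradiction.

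Suppose that $A'$ and $d$ are as in (M). Fix $a_0\in C$ and let $H=\HOD_{\tup{p,a_0}}$. For every $a\in A'$, the set $D_a=\{t\mid a\in\dom f_t\}$ is in $H$. Take $\tup{s,\vec X}\leq q$ with $s$ long for $H$. For $l\geq|s|$, a \textit{box} of length $l$ is the set of stems of length $l$ which fit a given condition with stem $s$. A box is determined by finitely many members of the $U_n$, so it is definable. The intersection of two boxes of length $l$ is again a box. For a box $T$ let $A_T=\{a\in A'\mid T\subseteq D_a\}$, and let $A^l$ be the union of the directed family of all $A_T$ with $T$ of length $l$.

Every $a\in A'$ lies in $A^l$ for all sufficiently large $l$. To see this, apply Lemma~\ref{lem:homogeneous} to $D_a$ to get $\vec Y$, and take an extension of $\tup{s,\vec X\cap\vec Y}$ which decides $\dot f(\check a)$. It has further extensions with stems of every greater length $l$, and these stems are in $D_a$. So the whole box of length $l$ given by $\vec Y$ is contained in $D_a$.

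By continuity, $d(A^l)>d(B_C)$ for some $l$. By continuity again, $d(A_T)>d(B_C)$ for some box $T$. But for any $t\in T$, the function $f_t$ injects $A_T$ definably into $B_C$, a contradiction.
\end{proof}

Let $N$ be Gitik's model \cite{Gitik}, constructed over a model $V$ of $\ZFC$ with a proper class of strongly compact cardinals, and let $\kappa$ be the least of them. Finite sets $e$ of coordinates of the class forcing determine set-generic extensions $V[G\restriction e]$. We use the following facts from the analysis of this model in \cite{Gitik}, see also \cite[Chapter~2]{Dimitriou} and \cite{ADK}.
\begin{enumerate}
\item $V\subseteq N$, and in $N$ every limit ordinal has cofinality $\omega$.
\item Every set of ordinals in $N$ belongs to $V[G\restriction e]$ for some finite $e$.
\item For each finite $e$, all the bounded subsets of $\kappa$ in $V[G\restriction e]$ belong to a single extension of $V$ by a forcing of size less than $\kappa$.
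\end{enumerate}

\begin{corollary}\label{cor:gitik}
In Gitik's model there is a nontrivial forcing which adds no reals and preserves all cardinals. So the Foreman Maximality Principle fails there, both for well-orderable cardinals and for arbitrary cardinals.
\end{corollary}
\begin{proof}
In $V$ the cardinal $\kappa$ is a limit of measurable cardinals. Using (1) and a well-ordering of $(V_\kappa)^V$ from $V$, we find in $N$ an increasing sequence $\tup{\nu_n\mid n<\omega}$, cofinal in $\kappa$, and a sequence $\vec U$ such that $U_n$ is a normal measure on $\nu_n$ in $V$. Let $x\in N$ be a set of ordinals coding the transitive closure of $\{\vec U\}$.

Work in $N$, and let $H=\HOD_y$, where $x\in\OD_y$. The power set of $\kappa$ in $H$ is coded by a set of ordinals. By (2) and (3), the bounded subsets of $\kappa$ in $H$ all lie in an extension of $V$ by a forcing of some size $\theta<\kappa$. If $\nu_n>\theta$, then by the L\'evy--Solovay theorem every function in $H$ from $\nu_n$ to a smaller ordinal is constant on a member of $U_n$. So $\vec U$ is an asymptotic sequence of measures, and Theorem~\ref{thm:prikry} applies.
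\end{proof}

The dichotomy also shows that a symmetric extension by a set forcing cannot give the general principle without large cardinals.

\begin{proposition}\label{prop:symmetric}
Let $V\subseteq M\subseteq V[G]$, where $V\models\ZFC$, $G\subseteq\PP$ is $V$-generic, and $M$ is a symmetric extension. Suppose that in $V$, $\kappa>|\PP|$ is uncountable and $\kappa^{<\kappa}=\kappa$. Then over $M$ the forcing $\QQ=(2^{<\kappa})^V$ adds no reals and preserves all cardinals.
\end{proposition}
\begin{proof}
If $\dot D$ is a $\PP$-name for a subset of $\QQ$ which is open and dense below $q$, then the set of conditions forced by all of $\PP$ to be in $\dot D$ is also dense below $q$, since $\QQ$ is $\kappa$-closed in $V$. So every well-ordered sequence of such sets in $M$ is refined by a sequence in $V$. In particular, $\QQ$ adds no reals over $M$.

Work in $M$, and suppose that $q$ forces that $\dot f\colon\check A\to\check B$ is injective, where $A$ and $B$ are disjoint. For $t\leq q$ let $f_t$ be the part of $\dot f$ decided by $t$. Apply Theorem~\ref{thm:dichotomy} with a parameter which includes a set of ordinals coding $H(\kappa^+)^V$.

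Suppose that $\tup{A_\xi\mid\xi<\nu}$ are as in (C). The sets $D_\xi=\{t\leq q\mid\dom f_t\cap A_\xi\neq\varnothing\}$ are open and dense below $q$. If $\nu>\kappa$, then a single $t$ lies in $\nu$ many of them. If $\nu\leq\kappa$, then some branch of $\QQ$ in $V$ meets all of them, and the union of the $f_t$ along this branch is a definable partial injection. In either case $B_C$ splits into $\nu$ pieces, a contradiction.

Suppose that $A'$ and $d$ are as in (M). For $D\in V$ which is an open dense set of extensions of $q$, let $A_D=A'\cap\bigcap_{t\in D}\dom f_t$. These sets form a definable directed family with union $A'$, and $A_D\preceq B_C$ for each $D$. So $d(A')\leq d(B_C)$, a contradiction.
\end{proof}

Consequently, if either form of Foreman's principle holds in $M$, then $2^\lambda>\lambda^+$ in $V$ for all sufficiently large $\lambda$. So the Singular Cardinals Hypothesis fails in $V$, and this requires large cardinals.

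\section{Sequential and distributive forcings}\label{sec:seq}
We follow the terminology of \cite{KS}. A forcing is \textit{${\leq}|X|$-distributive} if every family of dense open sets indexed by $X$ has a dense intersection. It is \textit{${\leq}|X|$-sequential} if it adds no new function from $X$ into the ground model. The first property implies the second. In this section all forcings are separative.\footnote{Otherwise the converse fails trivially even in $\ZFC$, as witnessed by $\omega$ with the reverse order.}

We use two closure properties from \cite[\S3]{KS}. A ${\leq}|X|$-sequential forcing is ${\leq}|Y|$-sequential for every surjective image $Y$ of $X$. If it is also ${\leq}|Y_x|$-sequential for each $x\in X$, then it is ${\leq}|\bigcup_{x\in X}Y_x|$-sequential. The assumption of the next proposition is a form of Blass' small violations of choice \cite{Blass}.

\begin{proposition}\label{prop:criterion}
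Let $\kappa$ be a regular cardinal, and let $S$ be the union of an increasing sequence $\tup{S_\alpha\mid\alpha<\kappa}$ with $|S_\alpha|\leq\kappa$. Suppose that every non-empty set is a surjective image of $S\times\eta$ for some ordinal $\eta$. Then for every $X$, every ${\leq}|X|$-sequential forcing is ${\leq}|X|$-distributive.
\end{proposition}
\begin{proof}
Let $\QQ$ be ${\leq}|X|$-sequential, let $\tup{D_x\mid x\in X}$ be dense open sets, and let $G\subseteq\QQ$ be $V$-generic. It is enough to find $K\subseteq G$ in $V$ which meets every $D_x$. Indeed, some $q\in G$ then forces $\check K\subseteq\dot G$, so by separativity $q$ extends every member of $K$. Thus every generic filter meets $\bigcap_xD_x$, which is therefore dense. Fix in $V$ a surjection $F\colon S\times\eta\to\QQ$.

Suppose first that $|X|<\kappa$. Each $\QQ_\alpha=F[S_\alpha\times\eta]$ is well-orderable. The function sending $x$ to the least $\alpha$ such that $G\cap D_x\cap\QQ_\alpha\neq\varnothing$ is in $V$, so it is bounded by some $\beta<\kappa$. Fix in $V$ a well-ordering of $\QQ_\beta$. The function sending $x$ to the first member of $G\cap D_x\cap\QQ_\beta$ is in $V$, and we let $K$ be its range.

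Otherwise $X$ maps onto $\kappa$. To see this, write $X$ as the union of an increasing $\kappa$-sequence of well-orderable sets. Either the sequence increases $\kappa$ times, or $X$ is well-orderable and of size at least $\kappa$. By the closure properties, $\QQ$ is then ${\leq}\kappa$-sequential, hence ${\leq}|S|$-sequential, and hence ${\leq}|X\times S|$-sequential. Let $h(x,s)$ be the least $\xi$ such that $F(s,\xi)\in G\cap D_x$, or $\eta$ if there is none. Then $h\in V$, and we let $K=\{F(s,h(x,s))\mid h(x,s)<\eta\}$.
\end{proof}

The assumption holds in the Feferman--Levy model (see \cite[Chapter~10]{Jech:AC}) and in its analogues at larger cardinals. We verify this for a convenient version of the construction.

\begin{theorem}\label{thm:sequential}
Assume $\ZFC+\GCH$, and let $\kappa$ be an infinite regular cardinal. There is a symmetric extension in which $\kappa$ is regular, $\DC_{<\kappa}$ holds, $\AC$ fails, and for every $X$, every ${\leq}|X|$-sequential forcing is ${\leq}|X|$-distributive.
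\end{theorem}
\begin{proof}
Let $\theta_\alpha=\kappa^{+\alpha+1}$ for $\alpha<\kappa$. The conditions of $\PP$ are partial functions $p$ on $\kappa\times\kappa$ of size less than $\kappa$, such that each $p(\alpha,\cdot)$ is an injection into $\theta_\alpha$. A generic filter $G$ gives a sequence $g$ of bijections $g_\alpha\colon\kappa\to\theta_\alpha$. The group $\sG=\prod_{\alpha<\kappa}\Sym(\theta_\alpha)$ acts on the values of the conditions. Let $\fix(\alpha)$ be the normal subgroup of those $\pi$ which are trivial on the coordinates below $\alpha$. Let $M$ be the symmetric extension given by the filter these subgroups generate.

The forcing is $\kappa$-closed and the filter is $\kappa$-complete, so in $M$ the cardinal $\kappa$ is regular and $\DC_{<\kappa}$ holds \cite{Karagila:DC}. Two conditions which are compatible below $\alpha$ can be made compatible by a member of $\fix(\alpha)$. So every set of ordinals in $M$ lies in some $V[g\restriction\alpha]$, which is an extension by a forcing of size at most $\theta_\alpha$. As every $g\restriction\alpha$ is in $M$, the successor of $\kappa$ in $M$ is $\sup_\alpha\theta_\alpha$. This is singular, so $\AC$ fails.

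Let $\dot s_\alpha$ be the canonical name for $g\restriction\alpha$. The interpretation of $\pi\dot s_\alpha$ is $\tup{\pi_\beta^{-1}\circ g_\beta\mid\beta<\alpha}$, and it determines $\alpha$ and $\pi\restriction\alpha$. Let $S_\alpha$ be the set of interpretations of all $\pi\dot s_\beta$ for $\pi\in\sG$ and $\beta\leq\alpha$. The sequence $\tup{S_\alpha\mid\alpha<\kappa}$ has a hereditarily symmetric name fixed by $\sG$. In $V[g\restriction(\alpha+2)]\subseteq M$ we have $|S_\alpha|\leq|\theta_{\alpha+1}|=\kappa$. Let $S=\bigcup_\alpha S_\alpha$.

Let $Y\in M$ be non-empty, and let $T\in V$ be the set of names appearing in a hereditarily symmetric name for $Y$. Consider the set
\[F=\{\tup{\tup{(\pi\dot s_\alpha)^G,\dot y},(\pi\dot y)^G}\mid\pi\in\sG,\ \alpha<\kappa,\ \dot y\in T\text{ is fixed by }\fix(\alpha)\}.\]
Its canonical name is hereditarily symmetric and fixed by $\sG$, so $F\in M$. If $\dot y$ is fixed by $\fix(\alpha)$, then $\pi\dot y$ depends only on $\pi\restriction\alpha$. So $F$ is a partial function on $S\times T$, and its range contains $Y$. As $T$ is well-orderable, Proposition~\ref{prop:criterion} applies in $M$.
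\end{proof}

\begin{corollary}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZF$;
\item $\ZF+\lnot\AC+{}$``every $\sigma$-sequential forcing is $\sigma$-distributive'';
\item $\ZF+\DC+\lnot\AC+{}$``for all $X$, every ${\leq}|X|$-sequential forcing is ${\leq}|X|$-distributive''.\qed
\end{enumerate}
\end{corollary}

The case $\kappa=\omega$ shows that the equivalence of the two properties does not even imply that $\omega_1$ is regular.

\section{Open problems}\label{sec:questions}
By Theorem~\ref{thm:prikry}, a model of Foreman's principle has no asymptotic sequence of measures. Proposition~\ref{prop:symmetric} restricts the symmetric extensions in which it can hold, but it does not cover constructions of proper class length.

\begin{question}
Is either form of the Foreman Maximality Principle consistent with $\ZF$? Does it imply that $0^\#$ exists?
\end{question}

The collapse in Theorem~\ref{thm:cohen} is tied to the fact that a Cohen real makes the ground model reals null. Sacks, Miller and Laver forcing preserve outer measure in $\ZFC$, but their conditions cannot be well-ordered in general, so Theorem~\ref{thm:dichotomy} does not apply to them directly.

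\begin{question}
Does $\ZF+\DC$ prove that Sacks, Miller or Laver forcing preserves all cardinals?
\end{question}

Finally, choice for well-ordered families fails in every model of Theorem~\ref{thm:sequential}, since a successor cardinal is singular there.

\begin{question}
Suppose that every well-ordered family of non-empty sets has a choice function, and that for all $X$, every ${\leq}|X|$-sequential forcing is ${\leq}|X|$-distributive. Must the Axiom of Choice hold?
\end{question}

\end{document}
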